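\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\title{Non-Interactive Locally Private Hypothesis Selection via Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kamath, Pour, Regehr, and Woodruff showed that $\tilde O(k^{3/2})$ samples suffice to select among $k$ hypotheses under non-interactive local differential privacy. We give a simpler proof. Split the hypotheses into blocks of size about $\sqrt k$, query every pair inside a block, and add one query for each hypothesis and each block. Two uses of the triangle inequality show that these queries preserve all pairwise distances up to a factor of $3$. The proof also lowers the approximation factor from $13$ to $7$, saves a factor of $\sqrt{\log k}$ in samples, and makes the preprocessing deterministic.
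\end{abstract}

\section{Introduction}

In hypothesis selection, we know a set $Q$ of $k$ distributions and receive independent samples from an unknown distribution $p$, which need not lie in $Q$. We must return some $\hat q \in Q$ with
\[
    \norm{\hat q - p}_1 \leq O(1) \cdot \OPT + \alpha,
    \qquad \text{where } \OPT := \min_{q \in Q} \norm{q - p}_1 .
\]
Without privacy, the number of samples needed grows only logarithmically in $k$~\cite{Yat85,DL01}. The same is true under differential privacy~\cite{DMNS06} if a trusted curator may see the data~\cite{BKSW19}.

Under \emph{local} differential privacy (LDP), each sample belongs to a different user, who randomizes whatever she reveals. Now $\Omega(k)$ samples are necessary~\cite{DR19,GKK+20}, and $O(k)$ suffice if later questions may depend on earlier answers~\cite{PAA24}. A \emph{non-interactive} protocol has to fix all of its questions in advance, and asking one for every pair of hypotheses costs $\tilde O(k^2)$ samples.

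Kamath, Pour, Regehr, and Woodruff~\cite[Theorem~1]{KPRW25} broke this quadratic barrier. For privacy parameter $\varepsilon \in (0,1)$ and failure probability $\beta$, their non-interactive protocol has
\begin{itemize}
    \item error at most $13 \cdot \OPT + \alpha$;
    \item sample complexity $O\big(k^{3/2}\sqrt{\log k}\,\log(k/\beta)/(\alpha^2\varepsilon^2)\big)$; and
    \item expected preprocessing time $\tilde O(k^{5/2})$.
\end{itemize}

\subsection{Results and Techniques}

We give a short, self-contained proof of their theorem, with a small gain in each of the three guarantees.

\begin{theorem}
    \label{thm:main}
    Let $Q$ be a set of $k$ distributions and let $\varepsilon, \alpha, \beta > 0$. There is a non-interactive $\varepsilon$-LDP protocol, with deterministic preprocessing time\footnote{As in~\cite{KPRW25}, evaluating a probability $q(E)$ for $q \in Q$ counts as one step. We only do this when $E$ is the Scheff\'e set of two members of $Q$.} $O(k^{5/2})$, and a number
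    \[
        n_0 = O\left( \frac{k^{3/2}\log(k/\beta)}{\alpha^2 \min\{\varepsilon,1\}^2} \right)
    \]
    such that the following holds for every distribution $p$. On $n \geq n_0$ samples from $p$, the protocol returns $\hat q \in Q$ that, with probability at least $1-\beta$, satisfies
    \[
        \norm{\hat q - p}_1 \leq 7 \cdot \min_{q \in Q} \norm{q - p}_1 + \alpha.
    \]
\end{theorem}

We keep the first step of~\cite{KPRW25}, which reduces the problem to finding a few queries that approximately preserve the $\ell_1$-distances within $Q$. We prove it in full in Section~\ref{sec:reduction}.

The difficulty lies in finding the queries. The proof in~\cite{KPRW25} obtains them as a dominating set of the \emph{Scheff\'e graph}, a digraph whose vertices are pairs of hypotheses. It uses a lemma on metric triangles, a case analysis of the edges arising from each triple of hypotheses, and a double averaging argument to bound the number of vertices of low in-degree. It then dominates the other vertices by a random sample, which is redrawn until it works.

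Section~\ref{sec:blocks} replaces all of these steps with an explicit list of queries and one chain of inequalities. The idea is that once we query all pairs inside a block of hypotheses, the members of the block that can still be confused with a given hypothesis $v$ must be close to one another. A single further query then separates $v$ from all of them. Theorem~\ref{thm:main} is the combination of Proposition~\ref{prop:reduction} and Theorem~\ref{thm:blocks}.

Section~\ref{sec:fewer} is not needed for Theorem~\ref{thm:main}. It shows that, with slower preprocessing, the exponent $3/2$ can be lowered to any constant above $1$ while the approximation factor stays constant.

\subsection{Related Work}

The closest work is~\cite{KPRW25}, and we know of no other proof of its theorem. Its bound is also the best non-interactive one listed in the recent paper of Afzali, Ashtiani, and Sabato~\cite{AAS26}. The reduction we borrow from it combines the minimum distance estimator~\cite{Yat85,DL01} with randomized response~\cite{War65}.

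Our construction uses two older ideas. Comparing all pairs within small groups is how the multi-round protocols of Gopi et al.~\cite{GKK+20} proceed; there, the winners of the groups meet in later rounds. Scoring a hypothesis only on the Scheff\'e sets that involve it is due to Mahalanabis and \v{S}tefankovi\v{c}~\cite{MS08}, and our inequality~\eqref{eq:score} comes from the analysis of their modified minimum distance estimate. That inequality is also central to the fast non-private algorithms of Aamand et al.~\cite{AAC+26}, which choose their tests adaptively. The new ingredient here is the rule that picks one query per hypothesis and block before any data is seen.

\section{Preliminaries}
\label{sec:prelims}

We assume $k \geq 2$, $\alpha < 2$, and $\beta < 1$, since otherwise any output will do.

\begin{definition}[\cite{DMNS06,KLN+11}]
    In a non-interactive protocol, the server instructs all users at once, and user $i$ replies with a randomized function of her datapoint $X_i \in \mathcal{X}$. Let $M(X)$ be the list of replies. The protocol is $\varepsilon$-LDP if $\Pr[M(X) \in E] \leq e^\varepsilon \Pr[M(X') \in E]$ for every event $E$ and all datasets $X, X'$ that differ in one datapoint.
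\end{definition}

A \emph{query} is a measurable function $T : \mathcal{X} \to \{-1,1\}$. For a distribution $q$ we write $\langle q, T\rangle := \mathbb{E}_{x \sim q}[T(x)]$, and we extend this linearly to differences $f$ of distributions. Note that $|\langle f, T \rangle| \leq \norm{f}_1$.

Identify the members of $Q$ with their densities with respect to a common measure. For each unordered pair $u, v \in Q$, possibly with $u = v$, fix an order. The \emph{signed Scheff\'e set} $S_{uv} = S_{vu}$ is the query that equals $1$ where the first density is at least the second, and $-1$ elsewhere. Thus
\begin{equation}
    \label{eq:scheffe}
    |\langle u - v, S_{uv} \rangle| = \norm{u - v}_1 .
\end{equation}

\begin{definition}
    A finite set $\cT$ of queries defines the seminorm $\norm{f}_{\cT} := \max_{T \in \cT} |\langle f, T \rangle|$, which is $0$ if $\cT$ is empty. For $D \geq 1$, we say that $\cT$ has \emph{distortion} $D$ on $Q$ if
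    \[
        \norm{u - v}_1 \leq D \, \norm{u - v}_{\cT} \qquad \text{for all } u, v \in Q.
    \]
\end{definition}

\section{Minimum Distance Estimation under Local Privacy}
\label{sec:reduction}

A set of queries with low distortion yields a protocol: estimate each query privately, and return the hypothesis that best fits the estimates.

\begin{proposition}[{\cite[Sections~3 and~4]{KPRW25}}]
    \label{prop:reduction}
    Let $\cT$ be a set of $m$ queries with distortion $D$ on $Q$. There is a non-interactive $\varepsilon$-LDP protocol that uses $O\big(\frac{D^2 m \log(2m/\beta)}{\alpha^2 \min\{\varepsilon,1\}^2}\big)$ samples and, with probability at least $1-\beta$, returns $\hat q \in Q$ with $\norm{\hat q - p}_1 \leq (2D+1)\,\OPT + \alpha$.
\end{proposition}

\begin{proof}
    Set
    \[
        \eta := \frac{\alpha}{2D}, \qquad
        c := \frac{e^\varepsilon + 1}{e^\varepsilon - 1} \leq 1 + \frac{2}{\varepsilon}, \qquad
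        \ell := \left\lceil \frac{2c^2 \ln(2m/\beta)}{\eta^2} \right\rceil .
    \]
    Give each query its own group of $\ell$ users, and ignore any users beyond these $m\ell$. A user with query $T$ and datapoint $x$ sends $T(x)$ with probability $e^\varepsilon/(e^\varepsilon+1)$ and $-T(x)$ otherwise. Changing $x$ affects only her reply, and changes the probability of each reply by a factor of at most $e^\varepsilon$. So the protocol is $\varepsilon$-LDP.

    Let $\hat p_T$ be $c$ times the average reply to $T$, and return a $\hat q \in Q$ that minimizes
    \[
        L(q) := \max_{T \in \cT} |\langle q, T \rangle - \hat p_T|.
    \]
    Each $\hat p_T$ is an average of $\ell$ independent variables in $[-c,c]$ with mean $\langle p, T \rangle$. By Hoeffding's inequality and a union bound, $|\hat p_T - \langle p, T\rangle| \leq \eta$ for all $T \in \cT$, except with probability at most $2m e^{-\ell \eta^2/(2c^2)} \leq \beta$. In that case, if $q^* \in Q$ attains $\OPT$, then $L(\hat q) \leq L(q^*) \leq \OPT + \eta$. Hence
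    \[
        \norm{\hat q - p}_1
            \leq \OPT + D\,\norm{\hat q - q^*}_{\cT}
            \leq \OPT + D\big(L(\hat q) + L(q^*)\big)
            \leq (2D+1)\,\OPT + \alpha. \qedhere
    \]
\end{proof}

\section{The Block Construction}
\label{sec:blocks}

It remains to choose the queries.

\begin{theorem}
    \label{thm:blocks}
    For any set $Q$ of $k$ distributions, there is a set $\cT$ of at most $2k\lceil \sqrt{k}\, \rceil$ signed Scheff\'e sets with distortion $3$ on $Q$. It can be found deterministically in $O(k^{5/2})$ time.
\end{theorem}

\begin{proof}
    Let $s := \lceil \sqrt{k}\, \rceil$, and partition $Q$ arbitrarily into at most $s$ blocks of size at most $s$. The set $\cT$ consists of two kinds of queries.
    \begin{enumerate}
        \item For each $u \in Q$, all queries in $\cT_u := \{S_{uw} : w \text{ lies in the block of } u\}$.
        \item For each $v \in Q$ and each block $B$, one query $S_{vb}$, where $b \in B$ maximizes the \emph{gap}
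        \[
            \norm{v - b}_1 - \norm{v - b}_{\cT_b}.
        \]
    \end{enumerate}
    There are at most $ks$ queries of each kind. There are $k^2$ gaps, and each takes $O(s)$ time to compute, so the total time is $O(k^{5/2})$.

    Now fix $u, v \in Q$, and let $b$ be the member of the block of $u$ that was chosen for $v$. The query $S_{ub}$ lies in both $\cT_b$ and $\cT_u$. Writing $u - b = (v - b) - (v - u)$, we get
    \begin{equation}
        \label{eq:score}
        \norm{u - b}_1 = |\langle u - b, S_{ub} \rangle| \leq \norm{v - b}_{\cT_b} + \norm{v - u}_{\cT_u}.
    \end{equation}
    Therefore
    \begin{align*}
        \norm{v - u}_{\cT} \geq |\langle v - u, S_{vb} \rangle|
            &\geq \norm{v - b}_1 - \norm{u - b}_1
                && \text{by \eqref{eq:scheffe} and the triangle inequality} \\
            &\geq \norm{v - b}_1 - \norm{v - b}_{\cT_b} - \norm{v - u}_{\cT_u}
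                && \text{by \eqref{eq:score}} \\
            &\geq \norm{v - u}_1 - 2\,\norm{v - u}_{\cT_u}
                && \text{as $b$ has the largest gap.}
    \end{align*}
    Since $\cT_u \subseteq \cT$, this gives $\norm{v - u}_1 \leq 3\,\norm{v - u}_{\cT}$.
\end{proof}

Applying Proposition~\ref{prop:reduction} to this set, with $D = 3$ and $m = O(k^{3/2})$, completes the proof of Theorem~\ref{thm:main}.

\section{Fewer Queries with Slower Preprocessing}
\label{sec:fewer}

The authors of~\cite{KPRW25} show that their condition on triples of hypotheses cannot by itself give an exponent below $3/2$. Longer cycles of hypotheses can. The following argument adapts the greedy spanner of Alth\"ofer et al.~\cite{ADD+93}, taking the pairs from farthest to closest.

\begin{proposition}
    \label{prop:greedy}
    For any set $Q$ of $k$ distributions and any integer $t \geq 2$, there is a set of at most $k^{1+1/t} + k$ signed Scheff\'e sets with distortion $2t-1$ on $Q$. It can be found in $O(k^{3+1/t})$ time.
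\end{proposition}

\begin{proof}
    Start with $\cT = \emptyset$ and scan the pairs $\{u,v\}$ in order of non-increasing distance. Whenever $\norm{u-v}_1 > (2t-1)\norm{u-v}_{\cT}$, add $S_{uv}$ to $\cT$ and draw the edge $uv$. By~\eqref{eq:scheffe}, the final set has distortion $2t-1$.

    Suppose the edges contain a cycle of length at most $2t$, and let $uv$ be its earliest edge. The differences along the other edges sum to $u - v$, so one of these edges, $wz$, satisfies
    \[
        (2t-1)\,|\langle w - z, S_{uv} \rangle| \geq \norm{u - v}_1 \geq \norm{w - z}_1 .
    \]
    Then $wz$ would not have been drawn. So there is no such cycle.

    If there were more than $k(k^{1/t}+1)$ edges, repeatedly deleting vertices of degree at most $k^{1/t}+1$ would leave a nonempty graph with all degrees above $k^{1/t}+1$. More than $k$ non-backtracking walks of length $t$ would start at any of its vertices. Two of them would share an endpoint, giving a cycle of length at most $2t$. This proves the size bound, and the time bound follows because each pair is checked in $O(k^{1+1/t})$ steps.
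\end{proof}

By Proposition~\ref{prop:reduction}, for each fixed $t$ we obtain approximation factor $4t-1$, with $k^{1+1/t}$ in place of $k^{3/2}$ in the sample bound of Theorem~\ref{thm:main}. For example, $t=3$ gives factor $11$ and exponent $4/3$. The preprocessing time, however, exceeds the $\tilde O(k^{5/2})$ bound of~\cite{KPRW25}.

\section{Conclusion}

An arbitrary partition into blocks, with one further query per hypothesis and block, suffices to prove the theorem of~\cite{KPRW25}, including its running time. The construction uses nothing specific to $\ell_1$: it works in any normed space, with norming functionals in place of Scheff\'e sets. We do not settle the question raised in~\cite{KPRW25} of whether $\tilde O(k)$ samples suffice for a non-interactive protocol with a constant approximation factor.

\end{document}
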